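# A Complete Diagrammatic Theory of Piecewise-Linear Probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a sound and complete equational theory for string diagrams that draw uniform and exponential samples, compute with linear real arithmetic, and branch on comparisons. The theory has finitely many axiom schemes, none of which draws more than three samples. Two diagrams with real algebraic coefficients are provably equal exactly when they denote the same Markov kernel. With arbitrary real coefficients, the uniform fragment remains complete, and the full language needs one further scheme.

The proof rests on a result about integrals of exponentials over families of polyhedra: every identity between them follows from a few elementary moves, none of which uses subtraction. As applications, we axiomatise conditioning, obtain a graded presentation of imprecise probability over the reals, and show that equivalence of programs with rational coefficients is decidable.

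## 1 Introduction

Complete equational theories are known for several kinds of probabilistic computation. They cover Boolean circuits with coins [PTSZ25, BC26], affine maps with Gaussian noise [SZPS26], Gaussian mixtures controlled by Boolean variables [TPSZ25], and the Beta-Bernoulli process [SSY+18]. Each of them replaces calculations with measures by local transformations of programs, and guarantees that no true equation is lost.

Sarkis and Zanasi [SZ25] recently showed how to assemble such theories from smaller ones. Their graded string diagrams keep the parameters of a process apart from its inputs. Treating nondeterministic choices as parameters gives a theory of imprecise probability. Treating noise as a parameter, and identifying diagrams that differ by a change of noise, recovers the Gaussian theory.

None of these languages can compare two real numbers. A continuous sample may depend on a discrete choice, but a program cannot test whether that sample exceeds a threshold. This excludes maxima and order statistics, races between exponential clocks, ReLU networks with noisy inputs, and the noisy selection mechanisms of differential privacy.

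Comparisons also change the nature of the completeness problem. A Gaussian map is determined by two matrices and a vector. With comparisons, two very different families of polyhedra can have the same probability at every input, and a complete theory has to explain all such coincidences.

**Our Contributions.** We solve this problem for uniform and exponential noise. Our language consists of affine maps, a conditional, and two samplers. Its inputs and outputs are tuples of real numbers, and its kernels may have discrete, continuous and singular parts. We give finitely many axiom schemes and prove that they derive every true equation between such kernels (Theorems 3.5 and 5.7). To our knowledge, this is the first complete equational theory for a language with arithmetic and branching on continuous samples.

The axioms are familiar facts. They include splitting a uniform sample, memorylessness, the race of two exponential clocks, and one round of von Neumann's exponential sampler [vN51]. Derivations use equational reasoning only.

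The proof has two parts. We first study formal integrals, modulo cutting, affine changes of variables and three numerical identities. These moves are modelled on the rules of Kontsevich and Zagier [KZ01]. Related calculi for polyhedra appear in [HK06, CV22]. We prove that formal integrals with the same finite value are equal (Theorem 4.8). The difficulty is that a probabilistic program cannot subtract. A calculation of integrals yields an equation $a+r=b+r$, and we can cancel $r$ only if it is formally dominated by both $a$ and $b$, even near inputs where they vanish. We produce such a remainder by comparing Taylor expansions.

The second part derives these moves from the axioms. The language has no Lebesgue measure, so we integrate by rejection sampling and prove that the result does not depend on the proposal distribution.

Several ingredients are borrowed. Lemma 4.5 is Cumani's canonical form for acyclic phase-type distributions [Cum82], carried out formally. For uniform noise it reduces to the Bernstein basis, which is central to [SSY+18]. We also follow that paper in separating measures according to the affine subspace that carries them.

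**Synopsis.** Section 2 collects the background. Section 3 defines the theory and states the main theorem. Section 4 treats formal integrals, and Section 5 deduces completeness. Section 6 applies the result to conditioning, imprecise probability and decidability.

## 2 Background

### 2.1 Monoidal Theories

We use the terminology of [SZ25, Section 2]. A monoidal theory $\mathsf T$ consists of generators $n\to m$ and equations between string diagrams built from them. Its syntactic category $\mathcal M_{\mathsf T}$ is the prop of diagrams modulo these equations and the laws of symmetric monoidal categories (SMCs). The theory **presents** any prop isomorphic to $\mathcal M_{\mathsf T}$. We write $f;g$ for sequential composition.

### 2.2 Piecewise-Linear Kernels

Fix a subfield $\mathbb K\subseteq\mathbb R$, with nonnegative part $\mathbb K_+$. All affine maps and polyhedra are defined over $\mathbb K$. A set is **semilinear** if it is a finite Boolean combination of half-spaces. A map is **piecewise-linear** (PL) if it is affine on each part of a finite semilinear partition. It need not be continuous.

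A **cell** is a nonempty, relatively open, convex polyhedron. Every semilinear set is a finite disjoint union of cells. A semilinear set of pairs $(x,u)\in\mathbb R^n\times\mathbb R^k$ is **negligible** if its fibre over every $x$ is Lebesgue null. For $k=0$ this means that it is empty.

The nonempty fibres of a cell are open subsets of translates of a single subspace. Hence either they are all open in $\mathbb R^k$, or the cell is negligible. In the second case, some $u_i$ is an affine function of the other variables on the cell.

**Definition 2.1 ($\mathbf{PLStoch}$).** The morphisms $n\to m$ of the prop $\mathbf{PLStoch}$ are the Markov kernels
$$x\longmapsto \text{law of }F(x,u_1,\dots,u_k),$$
where $F:\mathbb R^{n+k}\to\mathbb R^m$ is PL and the $u_i$ are independent, each uniform on $[0,1]$ or exponential of rate $1$. Kernels are equal when they agree at every $x\in\mathbb R^n$. Composition and monoidal product are the usual ones. The subprop $\mathbf{PLUnif}$ allows only uniform samples.

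We need one result from number theory.

**Theorem 2.2 (Lindemann–Weierstrass [Bak75, Theorem 1.4]).** *If $\alpha_1,\dots,\alpha_r$ are distinct algebraic numbers, then $e^{\alpha_1},\dots,e^{\alpha_r}$ are linearly independent over the algebraic numbers.*

### 2.3 Semimodules

In a $\mathbb K_+$-semimodule, write $a\preceq b$ if $a+z=Nb$ for some element $z$ and integer $N\ge1$. Write $a\asymp b$ if $a\preceq b\preceq a$. Addition need not be cancellative. The following standard substitute is in the spirit of Zylev's theorem on equidecomposability [Zyl65].

**Lemma 2.3.** *If $a+r=b+r$, $r\preceq a$ and $r\preceq b$, then $a=b$.*

*Proof.* Replacing one summand at a time gives $Na+r=Nb+r$, so $a+r/N=b+r/N$ for all $N\geq 1$. For large $N$ we can write $a=r/N+a'$. Then $2a=a+r/N+a'=b+r/N+a'=a+b$. Symmetrically $2b=a+b$, and we divide by $2$. ∎

A **convex algebra** is a set $X$ with operations $+_p$, for $p\in\mathbb K\cap(0,1)$, such that
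$$f+_pf=f,\qquad f+_pg=g+_{1-p}f,\qquad (f+_qg)+_ph=f+_{pq}\Big(g+_{\frac{p(1-q)}{1-pq}}h\Big).$$
It embeds by $f\mapsto(1,f)$ into the semimodule $X^+=\{0\}\cup(\mathbb K_{>0}\times X)$. Here scalars act on the first component, and $(r,f)+(r',g)=(r+r',\,f+_{r/(r+r')}g)$.

## 3 A Monoidal Theory for Piecewise-Linear Probability

### 3.1 The Deterministic Fragment

**Definition 3.1 ($\mathsf T_{\mathsf{PL}}$).** The generators are copy, delete, addition, the constants $0$ and $1$, the scalars in $\mathbb K$, and a conditional $3\to1$. The conditional $y\,?_x\,z$ returns $y$ if $x>0$, and $z$ otherwise.

We require that copy and delete form a cocommutative comonoid, and that all the other generators preserve them. Diagrams then correspond to tuples of algebraic terms, and diagrammatic reasoning to equational logic [BSZ18]. The remaining axioms are those of $\mathbb K$-vector spaces, together with the following, where $o$ ranges over the algebraic operations and $\kappa>0$:
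$$
\begin{aligned}
&y\,?_x\,y=y,\qquad (y\,?_x\,y')\,?_x\,(z'\,?_x\,z)=y\,?_x\,z, &&\text{(C1)}\\
&o(y_1,\dots,y_r)\,?_x\,o(z_1,\dots,z_r)=o(y_1\,?_x\,z_1,\dots,y_r\,?_x\,z_r), &&\text{(C2)}\\
&y\,?_1\,z=y,\qquad y\,?_0\,z=z,\qquad y\,?_{\kappa x}\,z=y\,?_x\,z, &&\text{(C3)}\\
&((y\,?_{x+x'}\,z)\,?_x\,y)\,?_{x'}\,y=y,\qquad x\,?_x\,(x\,?_{-x}\,0)=x. &&\text{(C4)}
\end{aligned}
$$

**Proposition 3.2.** *$\mathsf T_{\mathsf{PL}}$ presents the prop of PL maps.*

*Proof.* The axioms hold in $\mathbb R$, and every PL map is a nested conditional of affine maps. By Birkhoff's subdirect representation theorem, it remains to show that an equation valid in $\mathbb R$ holds in every subdirectly irreducible model $A$.

Axioms (C1) and (C2) say that each $?_x$ is a decomposition operation [MMT87, Section 4.4]. That is, the relations $\theta=\{(y,z):y\,?_x\,z=z\}$ and $\theta'=\{(y,z):y\,?_x\,z=y\}$ are congruences with trivial intersection, and $y\mathrel\theta(y\,?_x\,z)\mathrel{\theta'}z$. One of the two must be equality, so $?_x$ is a projection.

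Call $x$ positive when $?_x$ is the first projection. By (C3) and (C4), this makes $A$ a totally ordered vector space with $1>0$. Failure of an equation amounts to solvability of one of finitely many systems of linear equations and inequalities over $\mathbb K$. By Fourier–Motzkin elimination, such a system is solvable in $A$ exactly when it is solvable in $\mathbb R$. ∎

From now on we identify deterministic diagrams with PL maps.

### 3.2 Adding Noise

We add generators $\mathsf U,\mathsf E:0\to1$ for a uniform and an exponential sample. The letter $\xi$ stands for either. We put $O_{\mathsf U}=(0,1)$ and $O_{\mathsf E}=(0,\infty)$.

**Notation 3.3.** We write diagrams by naming their wires.

- For $f:n+1\to m$, we write $\xi u.f(x,u)$ for $(\mathrm{id}_n\otimes\xi);f$.
- For a PL map $H$, we write $f(H(z))$ for $H;f$.
- For $f,g:n\to m$ and a semilinear $A\subseteq\mathbb R^n$, the diagram $f\triangleleft A\triangleright g$ copies its input and runs both $f$ and $g$. It returns the result of $f$ if the input lies in $A$, and that of $g$ otherwise.

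By the laws of SMCs, binders commute, and every diagram equals one of the form
$$\xi_1u_1.\cdots\xi_ku_k.\,F(x,u)\qquad\text{with $F$ a PL map.}\tag{1}$$

**Definition 3.4 ($\mathsf T_{\mathsf{UE}}$).** The theory $\mathsf T_{\mathsf{UE}}$ extends $\mathsf T_{\mathsf{PL}}$ with $\mathsf U$, $\mathsf E$ and the axioms below. Here $p\in\mathbb K\cap(0,1)$ and $q=1-p$. The variable $x$ is an input wire, which is deleted on any side where it does not occur.
$$
\begin{aligned}
\xi\,;\mathrm{delete}&=\mathrm{id}_0 &&\text{(N1)}\\
\xi u.\,\xi v.\,(u\triangleleft x>0\triangleright v)&=\xi &&\text{(N2)}\\
\xi u.\,(x+1\triangleleft u=x\triangleright u)&=\xi &&\text{(N3)}\\
\xi u.\,(u\triangleleft u\in O_\xi\triangleright \tfrac12)&=\xi &&\text{(N4)}\\[4pt]
\mathsf Uu.\,\mathsf Uv.\,(pu\triangleleft v<p\triangleright p+qu)&=\mathsf U &&\text{(U1)}\\
\mathsf Uu.\,(x-u\triangleleft 0<x-u<1\triangleright u)&=\mathsf U &&\text{(U2)}\\[4pt]
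\mathsf Eu.\,\mathsf Ev.\,(x+v\triangleleft 0\le x<u\triangleright u)&=\mathsf E &&\text{(E1)}\\
\mathsf Eu.\,\mathsf Ev.\,(\tfrac up\triangleleft \tfrac up<\tfrac vq\triangleright -\tfrac vq)&=\mathsf Eu.\,\mathsf Uv.\,(u\triangleleft v<p\triangleright -u) &&\text{(E2)}\\
\mathsf Eu.\,\mathsf Ev.\,(u\triangleleft u<x<u+v\triangleright 0)&=\mathsf Eu.\,\mathsf Ev.\,(x-u\triangleleft u<x<u+v\triangleright 0) &&\text{(E3)}\\
\mathsf Uu.\,\mathsf Ev.\,\mathsf Ew.\,(u\triangleleft u<v\triangleright 1+w)&=\mathsf E &&\text{(E4)}
\end{aligned}
$$
The theory $\mathsf T_{\mathsf U}$ omits $\mathsf E$ and every axiom that mentions it.

These axioms are sound. This is immediate for (N1)–(N4) and (U1), and the reflection in (U2) preserves the subset of $(0,1)$ on which it acts. Axiom (E1) is memorylessness. Axiom (E2) says that the minimum of independent exponentials of rates $p$ and $q$ has rate $1$, and that the first attains it with probability $p$, independently of its value. On the event in (E3), the sample $u$ has constant density $e^{-x}$ on $(0,x)$. In (E4), the first branch contributes the density $e^{-u}$ on $(0,1)$, and the second is taken with probability $e^{-1}$.

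We therefore have an identity-on-objects symmetric monoidal functor $[\![-]\!]:\mathcal M_{\mathsf T_{\mathsf{UE}}}\to\mathbf{PLStoch}$, and likewise for $\mathsf T_{\mathsf U}$. Both are full by Definition 2.1. Our main result is that they are faithful.

**Theorem 3.5 (Completeness).**

1. *For every subfield $\mathbb K\subseteq\mathbb R$, the theory $\mathsf T_{\mathsf U}$ presents $\mathbf{PLUnif}$.*
2. *If $\mathbb K$ is algebraic over $\mathbb Q$, the theory $\mathsf T_{\mathsf{UE}}$ presents $\mathbf{PLStoch}$.*

**Remark 3.6.** For Gaussian maps, two expressions (1) with the same semantics are connected by changes of noise that do not depend on the input [SZ25, Section 7]. Such changes preserve the joint law of $(F(x,u),F(x',u))$. They cannot suffice here: at $x=0$ and $x'=1$, the two sides of (U2) give $(u,1-u)$ and $(u,u)$.

We prove both parts of the theorem together. For part 1, called *the uniform case*, all energies below take values in $\{0,\infty\}$, all rates are $0$, and everything concerning $\mathsf E$ or the move (I5) is omitted.

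## 4 Formal Integrals

### 4.1 Moves and Weights

An **energy** is a function $\ell:\mathbb R^N\to[0,\infty]$ whose domain $\operatorname{dom}\ell=\{\ell<\infty\}$ is semilinear, and which is PL there. The energy $\iota_A$ is $0$ on $A$ and $\infty$ elsewhere. The two samplers have densities $e^{-\rho_\xi}$, where
$$\rho_{\mathsf U}(v)=\iota_{[0,1]}(v),\qquad \rho_{\mathsf E}(v)=v+\iota_{[0,\infty)}(v).$$

**Definition 4.1 (Formal integral).** A formal integral $\langle\ell,F\rangle$ of type $n\to m$ consists of an energy $\ell$ on $\mathbb R^{n+k}$ and a PL map $F:\mathbb R^{n+k}\to\mathbb R^m$, for some $k\ge0$. Its **value** at $x$ is the image of the measure $e^{-\ell(x,u)}du$ under $F(x,-)$.

The semimodule $\mathcal I(n,m)$ is generated over $\mathbb K_+$ by the formal integrals, subject to the following **moves**.

- **(I1)** $\langle\ell,F\rangle=\langle\ell+\iota_A,F_1\rangle+\langle\ell+\iota_{A^c},F_2\rangle$, where $A$ is semilinear and each $F_i$ agrees with $F$ on the domain of the accompanying energy.
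- **(I2)** $\langle\ell,F\rangle=0$ if $\operatorname{dom}\ell$ is negligible.
- **(I3)** $\langle\ell,F\rangle=|\det L|\,\langle\ell\circ T,F\circ T\rangle$, where $T(x,u)=(x,Lu+c(x))$ with $L\in GL_k(\mathbb K)$ and $c$ affine.
- **(I4)** $\langle\ell,F\rangle=\langle\ell+\rho_\xi(v),F\rangle$, where $v$ is a new integration variable.
- **(I5)** $\langle\ell+\frac12,F\rangle=\frac12\langle\ell,F\rangle+\langle\ell+v+\iota_{0<v<w<1/2},F\rangle$, where $v,w$ are new integration variables.

Every move preserves values. For (I5), this is the identity $\int_{0<v<w<1/2}e^{-v}\,dv\,dw=e^{-1/2}-\frac12$.

**Remark 4.2.** Moves (I1)–(I4) preserve the least essential infimum of the energies in a sum. So (I5) does not follow from them, although its soundness is elementary.

Elements of $\mathcal W(n)=\mathcal I(n,0)$ are called **weights**, and we omit $F$ from their notation. Weights form a commutative semiring under
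$$\langle\ell\rangle\langle\ell'\rangle=\langle\ell(x,u)+\ell'(x,u')\rangle,$$
because multiplying a move by a formal integral gives a move of the same kind, up to permuting variables. For a cell $\sigma\subseteq\mathbb R^n$, multiplication by $\langle\iota_\sigma\rangle$ is called restriction to $\sigma$. The restricted weights form a semiring $\mathcal W(\sigma)$, whose unit we write as $1$.

### 4.2 A Normal Form

Let $(v_i)_{i\in I}$ be linearly independent vectors of $\mathbb K^{1+n}$ whose zeroth coordinates are $0$ or $1$. Suppose the set $B\subseteq I$ of indices with zeroth coordinate $1$ is nonempty. We call
$$\sigma=\Big\{x:(1,x)=\sum_i t_iv_i\text{ with all }t_i>0\Big\}$$
a **simplicial cell**. The coordinates $t_i$ are affine functions on $\sigma$. They range over all positive tuples satisfying $s=1$, where
$$s:=\sum_{i\in B}t_i .$$

For a list of **rates** $\Lambda=(\lambda_0,\dots,\lambda_k)$ in $\mathbb K_+$, put
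$$\phi_\Lambda(t)=\int_{r_0+\dots+r_k=t,\ r_j>0}e^{-\sum_j\lambda_jr_j}\,dr_1\cdots dr_k .$$
For example, $\phi_{(\lambda)}(t)=e^{-\lambda t}$ and $\phi_{(0,0)}(t)=t$. Rescaling the variables shows that $\phi_\Lambda(t)$ is $t^k$ times an entire function that is positive on $[0,\infty)$. We call $k$ its **order**.

**Definition 4.3 (Normal form).** A **monomial** is a product $\prod_i\phi_{\Lambda_i}(t_i)$. Its order is the tuple of the orders of its factors. A **normal form** is a finite sum of monomials with positive coefficients in $\mathbb K$.

A normal form $P$ has two readings. It is an entire function of *independent* variables $t_i$. It also defines a weight $\overline P\in\mathcal W(\sigma)$, by reading each $\phi_{\Lambda_i}(t_i)$ as a formal integral. Inside $\mathcal W(\sigma)$, the symbol $t_i$ means $\phi_{(0,0)}(t_i)$.

The next proof adapts the usual way of making a linear map simplicial [RS72, Chapter 2].

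**Lemma 4.4.** *Given finitely many weights in $\mathcal W(n)$, there is a finite partition of $\mathbb R^n$ into simplicial cells with the following property. On each cell, each of the weights either has value $\infty$ everywhere or restricts to $\overline P$ for some normal form $P$.*

*Proof.* By (I1), it suffices to treat finitely many integrals $\langle\ell\rangle$ whose domain is a cell $C$ inside a closed orthant, with $\ell$ affine on $C$. Let $\hat C\subseteq\mathbb R^{1+n+k}$ be the closed cone generated by $\{1\}\times C$. It is polyhedral and pointed, and $\ell$ extends to a linear form that is nonnegative on it.

Let $\mathrm{pr}$ be the projection to $\mathbb R^{1+n}$. Cut the half-space $x_0\ge0$ by suitable hyperplanes and triangulate. This gives a simplicial fan in which the image of every face of every $\hat C$ is a union of cones. The relative interiors of its cones meet $x_0=1$ in simplicial cells that partition $\mathbb R^n$.

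Fix one of these cells $\sigma$, with closed cone $\hat\sigma$. The part of $C$ over $\sigma$, if nonempty, is the slice $x_0=1$ of the relative interior of $K=\hat C\cap\mathrm{pr}^{-1}(\hat\sigma)$.

We claim that $\mathrm{pr}$ maps each extreme ray of $K$ to $0$ or onto an extreme ray of $\hat\sigma$. Let $z$ span such a ray. Let $\tau$ and $\tau'$ be the faces of $\hat C$ and $\hat\sigma$ containing $z$ and $\mathrm{pr}(z)$ in their relative interiors. Then $\tau\cap\mathrm{pr}^{-1}(\tau')$ is a face of $K$ with $z$ in its relative interior, so it is the ray itself. The set $\mathrm{pr}(\tau)$ is a union of cones of the fan and meets the relative interior of $\tau'$, so it contains $\tau'$. Hence the ray maps onto $\tau'$, which proves the claim.

Triangulate $K$ without adding rays, and cut the integral accordingly. Each piece is the slice of an open simplicial cone lying over the relative interior of $\hat\sigma$. After rescaling, its generators are vectors $z_{i0},\dots,z_{ik_i}$ over each $v_i$, and vectors $z'_1,\dots,z'_d$ over $0$. Its fibre over $x$ consists of the points
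$$\sum_{i,j} r_{ij}z_{ij}+\sum_j r'_jz'_j\qquad\text{with positive coefficients and }\sum_jr_{ij}=t_i .$$
If this fibre has dimension less than $k$, then (I2) removes the piece. Otherwise (I3) lets us take the $r_{ij}$ with $j\ge1$ and the $r'_j$ as integration variables. The piece becomes a positive multiple of
$$\prod_i\phi_{\Lambda_i}(t_i)\cdot\prod_j\int_0^\infty e^{-\ell(z'_j)r}\,dr,\qquad\Lambda_i=(\ell(z_{i0}),\dots,\ell(z_{ik_i})).$$
If some $\ell(z'_j)$ is $0$, its value is infinite throughout $\sigma$. Otherwise (I3) and (I4) turn the last factors into the scalars $1/\ell(z'_j)$. ∎

By (I3), $\phi_\Lambda$ does not depend on the ordering of $\Lambda$. The following identities also hold in $\mathcal W(\sigma)$, for $t=t_i$ and $\lambda\ge\mu$:
$$\phi_{(\mu,\Lambda)}=\phi_{(\lambda,\Lambda)}+(\lambda-\mu)\,\phi_{(\lambda,\mu,\Lambda)},\tag{2}$$
$$t\,\phi_\Lambda=\sum_j\phi_{(\Lambda,\lambda_j)}.\tag{3}$$
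In (2) the list $\Lambda$ may be empty. To derive it for $\lambda>\mu$, multiply by $1=(\lambda-\mu)\int_0^\infty e^{-(\lambda-\mu)v}dv$. Then cut at $v=r_0$, where $r_0$ is the variable of rate $\mu$. The part $v>r_0$ gives the first term, after translating $v$ and removing it by (I3) and (I4). The part $v<r_0$ gives the second term, in the variables $v$ and $r_0-v$.

For (3), write $t=\int_0^tdv$ and cut according to which of the consecutive intervals of lengths $r_0,\dots,r_k$ contains $v$. Both derivations work on the half-line $t>0$, so the identities also hold between functions.

Let $\mathcal R$ be the ring of functions spanned over $\mathbb K$ by the $t^\alpha e^{-\lambda\cdot t}$, with $\alpha\in\mathbb N^I$ and $\lambda\in\mathbb K_+^I$. For a list of rates $\Gamma=(\gamma_0\ge\dots\ge\gamma_d)$, put
$$\psi_j=\phi_{(\gamma_0,\dots,\gamma_j)},\qquad\psi_\alpha=\prod_i\psi_{\alpha_i}(t_i).$$

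**Lemma 4.5.** *The following statements hold, also when only a subset of the variables is used.*

1. *The $\psi_\alpha$ lie in $\mathcal R$ and are linearly independent over $\mathbb R$. Any given element of $\mathcal R$ is a $\mathbb K$-combination of them once $\Gamma$ is large enough.*
2. *Any given normal form is rewritten by (2) into a $\mathbb K_+$-combination of the $\psi_\alpha$ once $\Gamma$ is large enough.*
3. *If normal forms $P$ and $Q$ are equal as functions of independent variables, then $\overline P=\overline Q$.*

*Proof.* The function $\psi_j$ vanishes to order exactly $j$ at $0$, which gives independence. Its Laplace transform is $\prod_{i\le j}(z+\gamma_i)^{-1}$. By partial fractions, $\psi_0,\dots,\psi_d$ lie in the $\mathbb K$-span of the $d+1$ functions $t^ie^{-\gamma t}$, where $i$ is less than the multiplicity of $\gamma$ in $\Gamma$. They are therefore a basis of that span. Taking products proves the first statement.

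For the second, let $\Gamma$ contain every list $\Lambda$ that occurs, and view $\Lambda$ as a set of indices in $\{0,\dots,d\}$. If it is not an initial segment, choose $i<j$ with $i\notin\Lambda$ and $j\in\Lambda$. Apply (2) with $\lambda=\gamma_i$ and $\mu=\gamma_j$. One resulting set has the same size and a smaller sum of indices, and the other is larger. So the process terminates.

The third statement follows from the first two. ∎

### 4.3 Cancellation

Two normal forms can agree on $\sigma$ without being equal as functions of independent variables, because $s=1$ on $\sigma$. We must account for this relation without subtracting.

**Lemma 4.6.** *In $\mathcal W(\sigma)$ we have $s=1$. Moreover, a monomial $P$ of order $\alpha$ in the variables $(t_i)_{i\in B}$ satisfies $\overline P\asymp t^\alpha$.*

*Proof.* For the first claim, write $1=\int_0^1dv$ by (I4), cut into intervals of lengths $t_i$, and translate each of them.

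Next, if $\ell'$ is affine and nonnegative on $\operatorname{dom}\ell$, then $\langle\ell+\ell'\rangle\preceq\langle\ell\rangle$. Indeed, add an exponential variable $v$ to $\langle\ell\rangle$ by (I4). The part where $v>\ell'$ becomes $\langle\ell+\ell'\rangle$ after translating $v$ and removing it.

The energy of $\overline P$ is affine on its domain $D$. Since $t_i\le1$ for $i\in B$, it takes values in $[0,N/2]$ there for some integer $N$. Therefore
$$\langle\iota_D\rangle\preceq\langle\iota_D+N/2\rangle\preceq\overline P\preceq\langle\iota_D\rangle,$$
where the first relation uses (I5) $N$ times. Finally, $\langle\iota_D\rangle=t^\alpha/\alpha!$ by (3). ∎

In particular $t_i\preceq1$ for $i\in B$. Hence $t^\beta\preceq t^\alpha$ whenever $\beta\ge\alpha$ in $\mathbb N^B$.

**Proposition 4.7.** *Under either hypothesis of Theorem 3.5, normal forms $P$ and $Q$ that take the same values on $\sigma$ satisfy $\overline P=\overline Q$.*

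*Proof.* Using Lemma 4.5, write $P=\sum_\beta P_\beta\psi_\beta$ and $Q=\sum_\beta Q_\beta\psi_\beta$. Here the $\psi_\beta$ involve only the variables outside $B$, and $P_\beta,Q_\beta$ are normal forms in the variables of $B$. The variables outside $B$ vary freely on $\sigma$, so $P_\beta$ and $Q_\beta$ agree on $\sigma$. We may thus assume that only the variables of $B$ occur, and we take $\mathcal R$ in these variables. By analytic continuation, $P=Q$ on the whole hyperplane $s=1$.

*Step 1: the two sides dominate each other.* Fix $j\in B$ and substitute $t_j=1-\sum_{i\ne j}t_i$. A monomial of order $\alpha$ becomes $\prod_{i\ne j}t_i^{\alpha_i}$ times a power series with positive constant term. The coefficients of $P$ are positive, so no cancellation occurs at a minimal exponent. The minimal exponents of the series of $P$ are therefore exactly the minimal tuples $(\alpha_i)_{i\ne j}$, as $\alpha$ ranges over the orders in $P$.

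The same holds for $Q$, and the two series coincide. So for every order $\beta$ in $Q$, there is an order $\alpha$ in $P$ with $\alpha_i\le\beta_i$ for all $i\ne j$. By Lemma 4.6, $t_j^Nt^\beta\preceq\overline P$ for large $N$.

Choose one $N$ that works for all $j$. Every term in the expansion of $s^{N|B|}$ is divisible by some $t_j^N$, so
$$t^\beta=s^{N|B|}\,t^\beta\preceq\overline P .$$
Thus $\overline Q\preceq\overline P$, and by symmetry $\overline P\asymp\overline Q$.

*Step 2: division.* Let $\mathfrak a\subseteq\mathbb N^B$ be the upward closure of the orders in $P$ and $Q$. Let $\mathcal R_{\mathfrak a}$ be the ideal of elements of $\mathcal R$ whose Taylor series at the origin has all its exponents in $\mathfrak a$. It contains $P-Q$. We claim that
$$P-Q=(1-s)H\qquad\text{for some }H\in\mathcal R_{\mathfrak a}.$$

Write $P-Q=\sum_\lambda p_\lambda(t)e^{-\lambda\cdot t}$, with distinct vectors $\lambda$ and $p_\lambda\in\mathbb K[t]$. In the uniform case only $\lambda=0$ occurs, and $p_0$ vanishes on $s=1$.

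In the algebraic case, consider the rational points of $s=1$ at which the numbers $\lambda\cdot t$ are pairwise distinct. They are dense in the hyperplane, since a nonzero linear form cannot vanish identically on it. At each of them, Theorem 2.2 gives $p_\lambda(t)=0$ for all $\lambda$.

In both cases every $p_\lambda$ is divisible by $1-s$, which gives $H\in\mathcal R$. Near the origin, $H=(P-Q)(1+s+s^2+\cdots)$, so $H\in\mathcal R_{\mathfrak a}$.

*Step 3: cancelling the remainder.* Write $H=\sum_\alpha h_\alpha\psi_\alpha$ by Lemma 4.5. Then $h_\alpha=0$ for $\alpha\notin\mathfrak a$. Otherwise, take a minimal $\alpha\notin\mathfrak a$ with $h_\alpha\ne0$. All smaller indices also lie outside $\mathfrak a$, so their coefficients vanish. Hence $t^\alpha$ occurs in the Taylor series of $H$, a contradiction.

Separate the coefficients by sign to get $H=H^+-H^-$. Then
$$P+H^-+sH^+=Q+H^++sH^-$$
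as functions of independent variables, and (3) expands both sides into normal forms. By Lemma 4.5 they are equal in $\mathcal W(\sigma)$. Since $s=1$ there,
$$\overline P+r=\overline Q+r,\qquad r=\overline{H^+}+\overline{H^-}.$$
All orders in $r$ lie in $\mathfrak a$, so $r\preceq\overline P+\overline Q$ by Lemma 4.6. By Step 1, $r\preceq\overline P$ and $r\preceq\overline Q$. Lemma 2.3 concludes. ∎

**Theorem 4.8.** *Under either hypothesis of Theorem 3.5, let $a,b\in\mathcal I(n,m)$ have the same finite measure as their value at every $x$. Then $a=b$.*

*Proof.* Let $w\in\mathcal W(n+j)$ be a weight in variables $(x,y)$, and let $G(x,y)$ be a PL map into $\mathbb R^m$. Write $\int w\,\delta_G\,dy\in\mathcal I(n,m)$ for the element obtained by regarding $y$ as further integration variables and taking $G$ as output. This operation sends moves to moves, using Fubini's theorem for (I2). It is therefore well defined and linear in $w$.

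For each subspace $V\subseteq\mathbb R^m$ over $\mathbb K$, fix a complement $V'$ and a matrix $G_V$ whose columns are a basis of $V$. By (I1), we may assume that every output map in $a$ and $b$ is affine, say $Lu+c_0(x)$. Put $V=\operatorname{im}L$. By (I3), we can change to variables $(y,u')$ in which this map is $G_Vy+c(x)$, with $c$ affine and valued in $V'$.

Partition $\mathbb R^n$ into semilinear sets on each of which any two of the maps $c$ agree everywhere or nowhere. By (I1), it suffices to treat the restrictions of $a$ and $b$ to one part. There we collect terms and obtain
$$a=\sum_{(V,c)}\int w_{V,c}\,\delta_{G_Vy+c(x)}\,dy,\qquad b=\sum_{(V,c)}\int w'_{V,c}\,\delta_{G_Vy+c(x)}\,dy,$$
where the affine subspaces $V+c(x)$ are pairwise distinct for each $x$ in the part. Lebesgue measures on distinct affine subspaces are mutually singular. So for every $x$, the values of $w_{V,c}$ and $w'_{V,c}$ agree and are finite for almost every $y$.

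Apply Lemma 4.4 to these two weights. A negligible cell contributes $0$ by (I2). On any other cell the nonempty fibres are open, so neither weight is infinite and both have normal forms. These are continuous and agree almost everywhere on each fibre, so they agree on the whole cell. By Proposition 4.7, the restricted weights are equal. Summing over the cells and the pairs $(V,c)$ gives $a=b$. ∎

## 5 Completeness

We now interpret formal integrals in the syntax. In this section, equality of diagrams means provable equality, and $\mathcal M$ is the syntactic category.

### 5.1 Linearising the Syntax

**Lemma 5.1.**

1. *If $A$ does not depend on $u$, then $\xi u.(f\triangleleft A\triangleright g)=(\xi u.f)\triangleleft A\triangleright(\xi u.g)$.*
2. *If $A\subseteq\{u\notin O_\xi\}$, or $A\subseteq\{u=c\}$ for a PL function $c$ of the other variables, then $\xi u.(g\triangleleft A\triangleright f)=\xi u.f$.*

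*Proof.* Put $f$ and $g$ in the form (1). The right side of the first equation draws a sample $u$ for $f$ and a separate sample $v$ for $g$. Its deterministic body is unchanged if both are replaced by $u\triangleleft A\triangleright v$. Now apply (N2), with $x$ the indicator function of $A$.

By (N1), finitely many diagrams can be given the same list of binders. By the first statement, a conditional between them can then be computed on their bodies. Consequently, any general identity between nested conditionals and substitution instances of PL maps also holds for arbitrary diagrams. We use this freely.

For the second statement, (N4) or (N3) replaces $u$ on both sides by a PL expression that avoids $A$. The conditional then reduces to $f$. ∎

Define $f+_pg=\mathsf Uv.(f\triangleleft v<p\triangleright g)$.

**Lemma 5.2.** *These operations make every hom-set of $\mathcal M$ a convex algebra.*

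*Proof.* Idempotence follows from Lemma 5.1 and (N1). Axiom (U2) at $x=1$ gives $\mathsf Uv.f(v)=\mathsf Uv.f(1-v)$. Together with Lemma 5.1(2), this gives $f+_pg=g+_{1-p}f$. For any diagram $e$, axiom (U1) gives
$$\mathsf Uu.e(u)=(\mathsf Uu.e(pu))+_p(\mathsf Uu.e(p+(1-p)u)).$$
Let $e(u)$ be $f$ for $u<pq$, be $g$ for $pq\le u<p$, and be $h$ otherwise. Splitting at $p$ and splitting at $pq$ give the two sides of the associativity law. ∎

Fix a diagram $h:n\to m$, which will be run whenever a sample is rejected. We also view $h$ as a diagram $n+k\to m$ that deletes its last $k$ inputs.

Let $M_k$ be the quotient of the semimodule $\mathcal M(n+k,m)^+$ that identifies $a$ and $b$ whenever $a+rh=b+r'h$ for some $r,r'\in\mathbb K_+$. Thus $h=0$ in $M_k$. We use three operations:

- binding one of the last $k$ variables;
- substituting a PL map that fixes the first $n$ variables;
- restricting to a semilinear set, by $[A]f=f\triangleleft A\triangleright h$.

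By Lemma 5.1 and (N1), these operations preserve $+_p$ and fix $h$. They therefore induce linear maps between the $M_k$. We have $[A][A']=[A\cap A']$, $[\emptyset]=0$ and $\mathsf Uv.[v<p]a=pa$. We also have $[A]+[A^c]=\mathrm{id}$, because
$$(f\triangleleft A\triangleright h)+_{1/2}(h\triangleleft A\triangleright f)=(f+_{1/2}h)\triangleleft A\triangleright(h+_{1/2}f)=f+_{1/2}h .$$

For an energy $\ell$, define
$$\mathsf D_\ell\,a=\mathsf Ev.[v>\ell]\,a.$$
This is the syntactic counterpart of multiplication by $e^{-\ell}$. It satisfies $\mathsf D_{\iota_A}=[A]$, which we take as the definition in the uniform case. It commutes with binders whose variable does not occur in $\ell$. For a real-valued PL function $c$, we abbreviate $\mathsf D_{\rho_{\mathsf E}(c)}$ to $\mathsf D_c$. This operator is zero where $c<0$.

**Lemma 5.3.** *Let $a\in M_k$ and $b\in M_{k+1}$, let $c$ be a PL function not involving $u$, and let $q=1-p$. Then:*
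$$
\begin{aligned}
\mathsf Uu.\,b(u)&=p\,\mathsf Uu.\,b(pu)+q\,\mathsf Uu.\,b(p+qu), &&(4)\\
\mathsf Uu.\,[0<c-u<1]\,b(u)&=\mathsf Uu.\,[0<c-u<1]\,b(c-u), &&(5)\\
\mathsf Eu.\,[u>c]\,b(u)&=\mathsf D_c\,\mathsf Eu.\,b(c+u)\qquad(c\ge0), &&(6)\\
\mathsf Eu.\,\mathsf D_{qu/p}\,b(u/p)&=p\,\mathsf Eu.\,b(u), &&(7)\\
\mathsf Eu.\,\mathsf D_{c-u}\,b(u)&=\mathsf Eu.\,\mathsf D_{c-u}\,b(c-u), &&(8)\\
\mathsf Eu.\,[u<1]\,b(u)&=\mathsf Uu.\,\mathsf D_u\,b(u), &&(9)\\
\mathsf D_{1/2}\,a&=\tfrac12a+\mathsf Uu.\,\mathsf Ev.\,[v<u<\tfrac12]\,a, &&(10)\\
\mathsf D_\ell\,\mathsf D_{\ell'}&=\mathsf D_{\ell+\ell'}. &&(11)
\end{aligned}
$$

*Proof.* We may substitute $c$ for the input of an axiom and feed its output $y$ to any diagram. By linearity, we may also feed it to any element of $M_{k+1}$. We then split conditionals using $[A]+[A^c]=\mathrm{id}$, and discard null cases by Lemma 5.1(2). The following choices give (4)–(10).

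| Equation | Axiom | Output fed to |
|---|---|---|
| (4) | (U1) | $b(y)$ |
| (5) | (U2) | $[0<c-y<1]\,b(y)$ |
| (6) | (E1) | $[y>c]\,b(y)$ |
| (7) | (E2) | $[y>0]\,b(y)$ |
| (8) | (E3) | $[y>0]\,b(y)$ |
| (9) | (E4) | $[y<1]\,b(y)$ |
| (10) | (E4) | $[y>\frac12]\,a$ |

For (5)–(9), the restriction annihilates the second branch of each conditional, and the first branches give the stated equation. For (10), the output of (E4) exceeds $\frac12$ exactly when $u>\frac12$ or $v\le u\le\frac12$.

Both sides of (11) vanish outside $\operatorname{dom}\ell\cap\operatorname{dom}\ell'$. On that set, apply (6) with $c=\ell$ and $b(u)=[u>\ell+\ell']a$. ∎

### 5.2 Changing the Proposal

A **proposal** for a variable $u$ is a triple $\pi=(\xi,c,\kappa)$. Its origin $c$ is a PL function of the other variables, and its scale $\kappa$ is a nonzero element of $\mathbb K$. It describes the sample $c+\kappa\xi$. Put
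$$\rho_\pi=\rho_\xi\Big(\frac{u-c}\kappa\Big),\qquad \mathsf S_\pi a=|\kappa|\ \xi v.\,a(c+\kappa v).$$
For an energy $\ell\ge\rho_\pi$, define
$$\mathsf J_\pi(\ell,a)=\mathsf S_\pi\,\mathsf D_{\ell-\rho_\pi}\,a,$$
with the convention $\infty-\infty=\infty$. This expresses $\int e^{-\ell}a\,du$ by rejection sampling.

**Lemma 5.4.** *If $\ell\ge\rho_\pi$ and $\ell\ge\rho_{\pi'}$, then $\mathsf J_\pi(\ell,a)=\mathsf J_{\pi'}(\ell,a)$.*

*Proof.* We use two modifications of a proposal. Both keep its energy below $\ell$ and leave $\mathsf J$ unchanged.

*Stretching* replaces $\kappa$ by $\kappa/p$, with $0<p<1$. For a uniform proposal this is (4), whose second summand vanishes because $\ell$ is infinite outside the original interval. For an exponential proposal it is (7), with $b(v)=(\mathsf D_{\ell-\rho_\pi}a)(c+\kappa v)$.

*Advancing* replaces $(\mathsf E,c,\kappa)$ by $(\mathsf E,c+\kappa d,\kappa)$, where $d\ge0$ is PL and $\ell$ is infinite outside the new ray. This is (6) with the same $b$, since the old energy exceeds the new one by $d$ on that ray.

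There are four cases.

1. *Two uniform proposals.* Stretch them to equal length. If their scales have opposite signs, they are $(\mathsf U,c,\kappa)$ and $(\mathsf U,c+\kappa d,-\kappa)$ for some PL function $d$. The element $b(v)=(\mathsf D_\ell a)(c+\kappa v)$ vanishes unless both $v$ and $d-v$ lie in $[0,1]$, so (5) gives the claim. The instance $d=1$ reverses a proposal on its own interval. This reduces equal signs to opposite signs.

2. *Two exponential proposals with the same direction.* Stretch them to the same scale. Then advance both to the origin of the intersection of their rays.

3. *Two exponential proposals with opposite directions.* Stretch each by a factor of at least $2$, so that they become $\pi=(\mathsf E,c,\kappa)$ and $\pi'=(\mathsf E,c+\kappa d,-\kappa)$. Now $\ell\ge\rho_\pi+\rho_{\pi'}$. Put $b(v)=(\mathsf D_{\ell-\rho_\pi-\rho_{\pi'}}a)(c+\kappa v)$. By (11), the two sides are $|\kappa|\,\mathsf Ev.\mathsf D_{d-v}b(v)$ and $|\kappa|\,\mathsf Ev.\mathsf D_{d-v}b(d-v)$. These agree by (8).

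4. *One proposal of each kind.* Stretch the exponential proposal until $|\kappa|$ is at least the length of the uniform interval. Wherever its origin precedes that interval, advance it to the near endpoint. Call the result $\pi=(\mathsf E,c,\kappa)$. Then $\ell$ is infinite outside the interval from $c$ to $c+\kappa$. By the first case, we may replace the uniform proposal by $(\mathsf U,c,\kappa)$. Now apply (9) with $b(v)=(\mathsf D_{\ell-\rho_\pi}a)(c+\kappa v)$. ∎

A proposal for a tuple $u=(u_1,\dots,u_k)$ is a list $\pi=(\pi_1,\dots,\pi_k)$ in which the origin of $\pi_i$ depends only on $x,u_{i+1},\dots,u_k$. It is **plain** if all origins depend only on $x$. Put $\rho_\pi=\sum_i\rho_{\pi_i}$ and $\mathsf S_\pi=\mathsf S_{\pi_k}\cdots\mathsf S_{\pi_1}$, and define $\mathsf J_\pi$ as before.

**Corollary 5.5.** *Lemma 5.4 also holds for tuples.*

*Proof.* Obtain $\tilde\pi$ from $\pi$ by doubling every exponential scale, so that $\rho_{\tilde\pi}=\rho_\pi/2$. For one variable, Lemma 5.4 with the energies $\rho_\pi$ and $\rho_\pi+\rho_{\pi'}$ gives
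$$\mathsf S_\pi=\mathsf S_{\tilde\pi}\mathsf D_{\rho_{\tilde\pi}},\qquad\mathsf S_\pi\mathsf D_{\rho_{\pi'}}=\mathsf S_{\pi'}\mathsf D_{\rho_\pi}.$$
These identities extend to tuples factor by factor, because the $i$th energy does not involve $u_1,\dots,u_{i-1}$. The first gives
$$\mathsf J_\pi(\ell,a)=\mathsf S_{\tilde\pi}\,\mathsf D_{\rho_{\tilde\pi'}}\,\mathsf D_{\ell-\rho_{\tilde\pi}-\rho_{\tilde\pi'}}\,a.$$
By the second, this expression is symmetric in $\pi$ and $\pi'$. ∎

### 5.3 Realising Formal Integrals

Call $\langle\ell,F\rangle$ **tame** if there are finitely many PL maps $c^j:\mathbb R^n\to\mathbb R^k$ and an integer $N\geq 1$ such that, outside a negligible set,
$$\min_j\|u-c^j(x)\|_1\le N(1+\ell(x,u)).$$

At a point where this bound holds for $c^j$, we have $\ell\ge\frac1N\sum_i\max(0,|u_i-c^j_i|-N)$. Hence $\ell\ge\rho_\pi$ at that point for one of the plain proposals whose components are chosen from
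$$(\mathsf U,c^j_i-N,2N),\qquad(\mathsf E,c^j_i+N,N),\qquad(\mathsf E,c^j_i-N,-N).$$
In the uniform case the first choice suffices.

A tame integral therefore admits a semilinear partition $A_0,\dots,A_r$ of $\mathbb R^{n+k}$, with $A_0$ negligible, and proposals $\pi^1,\dots,\pi^r$ with $\ell\ge\rho_{\pi^j}$ on $A_j$. For any such data, plain or not, define its **realisation**
$$\mathrm{Re}\langle\ell,F\rangle=\sum_{j\ge1}\mathsf J_{\pi^j}(\ell+\iota_{A_j},F)\in M_0 .$$

**Proposition 5.6.** *The realisation does not depend on these choices. If two combinations of tame integrals are equal in $\mathcal I(n,m)$, they have the same realisation.*

*Proof.* First, $\mathsf J_\pi(\ell,F)=0$ when $\operatorname{dom}\ell$ is negligible. Indeed, it is a multiple of $\xi_kv_k.\cdots\xi_1v_1.[A]b$ for a negligible set $A$. Cut $A$ into cells. On each cell, some $v_i$ is an affine function of the other variables. Move its binder innermost and apply Lemma 5.1(2).

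Next, $\mathsf J_\pi$ is additive when the domain is cut. Passing to a common refinement of two partitions and applying Corollary 5.5 proves independence of the choices.

If all integrals on one side of a move are tame, so are all those on the other side. For (I1), take the union of the two families $c^j$. For (I2), an integral with negligible domain is tame. For (I3), transport the $c^j$ and use equivalence of norms.

Every energy in (I4) and (I5) has the form $\ell(x,u)+\ell_0(v)$, where $v$ is a tuple of at most two new variables. Here $\|v\|_1\le1+\ell_0(v)$, and $\ell_0$ is bounded on a set of positive measure. The first property shows that this sum is tame if $\ell$ is. The second, with Fubini's theorem, gives the converse.

An equality in $\mathcal I(n,m)$ is witnessed by a finite chain of steps. Each step replaces a positive multiple of one side of a move by the same multiple of the other side. A chain starting from tame integrals thus contains only tame integrals. It remains to check that $\mathrm{Re}$ respects each move.

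- Moves (I1) and (I2) follow from additivity, the first paragraph, and the fact that $[A]F$ depends only on the restriction of $F$ to $A$.
- For (I3), it suffices to treat permutation matrices and upper triangular matrices, since these generate $GL_k(\mathbb K)$. For a permutation, choose plain proposals and commute the binders. For upper triangular $L$, the substitution $u=Lu'+c(x)$ turns a proposal for $u$ into a proposal for $u'$ with scales $\kappa_i/L_{ii}$. The two realisations then consist of the same diagrams, and their coefficients differ by the factor $|\det L|$.
- For (I4), extend each proposal by $(\xi,0,1)$ and use (N4) and (N1).
- For (I5), extend each proposal by $(\mathsf E,0,1)$ for $v$ and $(\mathsf U,0,1)$ for $w$, and use (10) and (11). ∎

*Proof of Theorem 3.5.* Let $f,g:n\to m$ satisfy $[\![f]\!]=[\![g]\!]$. Write $f$ in the form (1). The integral $\langle\sum_i\rho_{\xi_i}(u_i),F\rangle$ is tame and has value $[\![f]\!]$. The proposal with components $(\xi_i,0,1)$ shows that its realisation is $f$. The same applies to $g$.

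By Theorem 4.8 the two integrals are equal, so $f=g$ in $M_0$ by Proposition 5.6. This means that in $\mathcal M(n,m)^+$,
$$f+rh=g+r'h$$
for some $r,r'\in\mathbb K_+$. Comparing first components gives $r=r'$.

The diagram $h$ was arbitrary. Taking $h=f$ gives $g\preceq f$. Taking $h=g$ gives $f+rg=g+rg$, where $rg\preceq g\preceq f$. By Lemma 2.3, $f=g$ in $\mathcal M(n,m)^+$, and hence in $\mathcal M(n,m)$. ∎

### 5.4 Real Coefficients

Over $\mathbb R$, an exponential probability can coincide with a scalar of the language. We record these coincidences in one scheme, for $\mu>0$:
$$\mathsf Eu.\,(1\triangleleft u>\mu\triangleright0)=\mathsf Uu.\,(1\triangleleft u<e^{-\mu}\triangleright0).\tag{E5}$$

**Theorem 5.7.** *For $\mathbb K=\mathbb R$, the theory $\mathsf T_{\mathsf{UE}}$ together with (E5) presents $\mathbf{PLStoch}$.*

*Proof.* Add the move $\langle\ell+\mu,F\rangle=e^{-\mu}\langle\ell,F\rangle$. It preserves values and tameness, and $\mathrm{Re}$ respects it by (E5) and (11). Algebraicity was used only in Step 2 of Proposition 4.7, whose notation we resume.

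Let $\mathfrak k\subseteq\mathcal R$ be the ideal generated by $1-s$ and all the $e^{-\mu}-e^{-\mu s}$. Multiplying a monomial by $e^{-\mu s}$ raises all its rates by $\mu$. By the new move, this multiplies its class in $\mathcal W(\sigma)$ by $e^{-\mu}$.

It suffices to show that $\Delta:=P-Q$ lies in $\mathfrak k\mathcal R_{\mathfrak a}$. Indeed, suppose $\Delta=\sum_i(\kappa_i-G_i)H_i$, with $H_i\in\mathcal R_{\mathfrak a}$ and each $(\kappa_i,G_i)$ equal to $(1,s)$ or to some $(e^{-\mu},e^{-\mu s})$. Then Step 3 applies with the remainder $\sum_i\kappa_i\big(\overline{H_i^+}+\overline{H_i^-}\big)$.

Fix $j\in B$ and put $s'=s-t_j$. Let $\mathcal R_j$ be the ideal of all $H$ with $t_j^NH\in\mathcal R_{\mathfrak a}$ for some $N$. Expanding the factor in $t_j$ of each monomial gives
$$\Delta=\sum_{d,\mu}\Delta_{d\mu}\,t_j^d\,e^{-\mu t_j},$$
where the $\Delta_{d\mu}\in\mathcal R_j$ do not involve $t_j$. Choose $\nu$ larger than all these $\mu$. Modulo $\mathfrak k\mathcal R_j$,
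$$e^{-\nu s'}\Delta\equiv\sum_{d,\mu}\Delta_{d\mu}\,(1-s')^d\,e^{-\mu}\,e^{-(\nu-\mu)s'}.$$
The right side does not involve $t_j$ and vanishes on $s=1$, so it is zero. Multiplying by $e^{-\nu t_j}$ gives $e^{-\nu}\Delta\equiv e^{-\nu s}\Delta\equiv0$.

Hence $t_j^N\Delta\in\mathfrak k\mathcal R_{\mathfrak a}$ for every $j$ and large $N$. It follows that $s^{N|B|}\Delta\in\mathfrak k\mathcal R_{\mathfrak a}$. This ideal also contains $(1-s^{N|B|})\Delta$, so it contains $\Delta$. ∎

**Remark 5.8.** The scheme (E5) cannot be omitted. Suppose $\mathsf T_{\mathsf{UE}}$ derived its instance at $\mu=\ln2$, whose right side is a fair coin. The derivation mentions finitely many scalars. Its correctness depends only on polynomial equations and inequalities over $\mathbb Q$ between them. These conditions also have a real algebraic solution. By soundness we would get an algebraic $\mu$ with $e^{-\mu}=\frac12$, contradicting Theorem 2.2.

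## 6 Case Study: Probabilistic Programming

Diagrams of $\mathsf T_{\mathsf{UE}}$ are loop-free programs with sampling, linear arithmetic and conditionals. A coin with input-dependent bias is $\mathsf Uu.(1\triangleleft u<x\triangleright0)$, and Laplace noise is $\mathsf Eu.\mathsf Ev.(u-v)$. Sums of exponential samples give the Gamma distributions of integer shape. Order statistics of uniform samples give the Beta distributions with integer parameters.

**Example 6.1 (Noisy selection).** Consider two ways of selecting an index from real scores $x_1,\dots,x_k$, with ties and empty choices resolved by a fixed rule:
$$\mathsf Eu_1.\cdots\mathsf Eu_k.\ \arg\max_i\,(x_i+u_i),$$
$$\mathsf Uv_1.\cdots\mathsf Uv_k.\,\mathsf Eu_1.\cdots\mathsf Eu_k.\ \arg\min_i\,\{v_i:u_i>\max_jx_j-x_i\}.$$
The first is report-noisy-max with exponential noise. The second is permute-and-flip: it visits the indices in random order and returns the first that passes a biased test. Ding et al. [DKS+21] proved that these privacy mechanisms have the same output distribution. By Theorem 3.5, their equality is derivable for every $k$, with the scores as free inputs.

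### 6.1 Adding Conditioning

Add a generator $\mathsf{obs}:1\to0$. It denotes the subprobability kernel of mass $1$ when $x>0$, and of mass $0$ otherwise. Impose the axioms
$$
\begin{aligned}
\mathsf{obs}(1)&=\mathrm{id}_0, &&\text{(O1)}\\
\mathsf{obs}(x)\otimes\mathsf{obs}(x')&=\mathsf{obs}(1\triangleleft x>0\wedge x'>0\triangleright0), &&\text{(O2)}\\
(\mathsf{obs}\otimes\mathrm{id}_1)(x,y)&=(\mathsf{obs}\otimes\mathrm{id}_1)(x,\ y\triangleleft x>0\triangleright0). &&\text{(O3)}
\end{aligned}
$$
Likelihoods $e^{-\ell}$, such as Laplace likelihoods, are then expressed by $\mathsf Ev.\mathsf{obs}(v-\ell)$.

**Theorem 6.2.** *Each theory of Theorems 3.5 and 5.7, extended with $\mathsf{obs}$ and (O1)–(O3), is sound and complete for equality of subprobability kernels.*

*Proof.* Soundness is immediate. Since $\mathsf{obs}$ has no outputs, the laws of SMCs move all its occurrences to the end of a diagram. By (O1) and (O2), they merge into a single observation of a flag in $\{0,1\}$. By (O3), we may set all outputs to $0$ when this flag is $0$.

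Every diagram thus equals $f';(\mathsf{obs}\otimes\mathrm{id}_m)$, where $f'$ contains no observation and takes values in $\{0\}\cup(\{1\}\times\mathbb R^m)$. The original subprobability kernel determines $[\![f']\!]$, since the missing mass lies at $0$. Completeness without $\mathsf{obs}$ finishes the proof. ∎

### 6.2 Adding Imprecise Probability

The modular completeness theorem of [SZ25, Section 4] concerns presented props $\mathbb G$ and $\mathbf C$, where the unit of $\mathbb G$ is strictly terminal and $\mathbb G$ has a symmetric monoidal action on $\mathbf C$. It presents the graded prop $\mathbf{Para}(\mathbb G,\mathbf C)$ by extending the theory of $\mathbf C$ with one graded generator for each colour of $\mathbb G$. The added axioms slide the generators and symmetries of $\mathbb G$ through these new generators.

Take $\mathbb G=\mathbf{FinInj}^{\mathrm{op}}$, the opposite of the prop of finite sets and injections. As in [SZ25, Section 5], it acts by deleting and permuting wires. Our results supply the presentation of $\mathbf C=\mathbf{PLStoch}$.

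**Corollary 6.3.** *For algebraic $\mathbb K$, the graded prop $\mathbf{Para}(\mathbf{FinInj}^{\mathrm{op}},\mathbf{PLStoch})$ is presented by $\mathsf T_{\mathsf{UE}}$, one generator $0\to1$ of grade $1$, and the sliding axioms for deletion and symmetry. For $\mathbb K=\mathbb R$, the same holds after adding (E5).*

The new generator chooses a real number nondeterministically. This extends the binary model of [SZ25], itself based on [LS25], to processes such as a coin whose bias is known only to lie in an interval.

### 6.3 Deciding Equivalence

**Corollary 6.4.** *For $\mathbb K=\mathbb Q$, it is decidable whether two diagrams, possibly containing observations, denote the same kernel.*

*Proof.* By the proof of Theorem 6.2, we may assume there are no observations. By completeness, equality is semidecidable by enumerating derivations.

For inequality, consider the distribution function $(x,y)\mapsto[\![f]\!](x)(\{z:z\le y\})$, which is the value of a weight. By Lemma 4.4, the distribution functions of two diagrams are continuous on each cell of a common rational partition. If they differ, they therefore differ at a rational point. At such a point, both values are probabilities of rational semilinear events, hence computable reals. So inequality is semidecidable too. ∎

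**Comparison with [SSY+18].** The closest earlier completeness theorem is the one for the Beta-Bernoulli process. There a sampled real is abstract: it can be returned or used as the bias of a coin, but it cannot be added to or compared with another. A single Bernstein basis on a cube then provides unique normal forms. Arithmetic and comparisons require the polyhedral subdivisions of Lemma 4.4 and the changes of variables of Section 5. Exponential samples introduce a further difficulty, because the relation $s=1$ can no longer be handled by raising degrees. Proposition 4.7 replaces that step.

## 7 Conclusion

We gave a presentation, by finitely many schemes, of piecewise-linear maps with uniform and exponential noise. It extends to conditioning and to nondeterministic real parameters. The central fact is that identities between families of exponential integrals over polyhedra can be proved without subtraction.

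Two natural extensions lead to questions in transcendence theory. With multiplication, closed programs compute volumes of bounded semialgebraic sets, up to rational factors. By [Viu21], a complete recursively enumerable theory would then decide equality of Kontsevich–Zagier periods. With Gaussian samples and comparisons, the probability of a planar wedge is its angle divided by $2\pi$. A complete theory would have to account for all polynomial relations between such ratios.

We have not shown that our axioms are independent, and we give no bound on the length of derivations. Other directions include rounding, which produces geometric distributions from exponential ones, and conditioning on events of probability zero.
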